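\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\talpha}{\tilde{\alpha}}
\newcommand{\tgamma}{\tilde{\gamma}}
\newcommand{\CAD}{\mathcal{C}_{\mathrm{AD}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fq}{\mathbb{F}_q}

\title{A Short Proof of the Tradeoff for\\ Cooperative Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cooperative regenerating code rebuilds several failed storage nodes at once and lets the replacements exchange data. Shum and Hu described the optimal tradeoff between storage and repair bandwidth for such codes, and showed that linear codes over a fixed finite field attain it for an unlimited number of repairs. Their proof uses submodular flows and a parametric linear program. We give a short, self-contained proof in which the flows are replaced by a dimension count, and the linear program by pairs of cut-set inequalities. The list of corner points in their theorem is incomplete for some parameters. We give a counterexample to the statement as printed, and prove the corrected statement for all parameters.
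\end{abstract}

\section{Introduction}

A distributed storage system keeps a coded file on many nodes, and must replace these nodes as they fail. Each replacement costs network traffic, which can be lowered by storing more data per node. Dimakis {\em et al.}~\cite{DGWR} found the optimal tradeoff between the two costs when nodes are repaired one at a time and the repair is {\em functional}, meaning that a new node need not be a copy of the old one. Wu~\cite{Wu} showed that a single finite field suffices, however many repairs take place.

If several nodes are rebuilt together, the new nodes can save traffic by helping each other. This {\em cooperative repair} was proposed by Hu {\em et al.}~\cite{HXWZL}. Cut-set bounds for it were obtained by Shum~\cite{Shum} and by Kermarrec, Le Scouarnec and Straub~\cite{KSS}. The latter authors determined the two ends of the tradeoff curve, assuming a divisibility condition and allowing the field to depend on the length of the failure history. The whole curve, with codes over a fixed field, is the main theorem of Shum and Hu~\cite{SH}.

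The argument in~\cite{SH} is the only proof of that theorem known to us, and it has three substantial parts. A parametric linear program is solved by a geometric case analysis. Flows are built in an infinite graph by means of Frank's theorem on submodular flows, separately for two types of operating points. The flows are then converted into codes by showing that a product of determinants is a non-zero polynomial. In this paper we prove the theorem without any of these steps. One construction covers all operating points, and its analysis needs only elementary linear algebra. No result from the literature is assumed.

Several ingredients are borrowed. The cut-set inequalities are those of~\cite{Shum,KSS,SH}. The plan of carrying a rank condition from each repair to the next is due to Wu~\cite{Wu}, and the ranks that we maintain at the corner points are the rank accumulation profiles of~\cite{SH}. We choose packets as in the generic network codes of Li, Yeung and Cai~\cite{LYC}, applied to one repair at a time, and our way of reading a cut off a subspace is in the spirit of their work. Conditions on the subspaces held by the nodes are also used by Hollmann and Poh~\cite{HP}, and by Mital {\em et al.}~\cite{MKLG} for broadcast repair. For single failures, Gao and Shum~\cite{GS1,GS2} have recently constructed codes over a fixed field, with minimal disk access, by using gammoids. Our contributions are the direct count in Section~\ref{sec:codes}, the weights $w_j$ that unify the two types of operating points, the treatment of the linear program in Section~\ref{sec:LP}, and a correction to the statement.

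\subsection{An Example of the Dimension Count}

The following informal example shows the main idea. Four nodes each store two linear combinations of four data packets, and any two nodes span the space of all combinations. Nodes 3 and 4 fail. Each replacement downloads one packet from node~1 and one from node~2, and the two replacements then swap one packet. Suppose that every packet is chosen in general position.

Let $Z$ be the span of node 1 and the new node 3. We claim that $\dim Z=4$. This is clear if $Z$ contains node~2, so assume that it does not. We look for packets that lie in $Z$ although the data from which they were computed do not. By general position, each of them adds a dimension to the two supplied by node~1. If node 3 received something outside $Z$, its two stored packets are of this kind. Otherwise the packet from node 2 to node 3 is one of them. A second is the packet from node 2 to node 4 if that packet lies in $Z$, and the packet from node 4 to node 3 if it does not.

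\subsection{Formal Definition of the Model}

We use the model of~\cite{SH}. Fix integers $d\geq k\geq 2$, $r\geq 1$ and $n\geq d+r$. A file consists of $B$ symbols from a finite alphabet with at least two elements. At stage 0, each of $n$ nodes stores $\alpha$ symbols computed from the file. Between one stage and the next, an arbitrary set of $r$ nodes fails, and the others, called {\em survivors}, keep their contents. Each failed node is replaced by a {\em newcomer}, which is assigned an arbitrary set of $d$ survivors as its {\em helpers}. The repair has three phases.
\begin{enumerate}
\item Each newcomer receives from each of its helpers $\beta_1$ symbols computed from that helper's content.
\item Each newcomer sends to each other newcomer $\beta_2$ symbols computed from what it received in phase~1.
\item Each newcomer stores $\alpha$ symbols computed from everything it received.
\end{enumerate}

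A {\em cooperative regenerating code} specifies all these maps in such a way that, at every stage of every failure history, the contents of any $k$ nodes determine the file. The maps may depend on the failures and helper sets so far, but the alphabet never changes. The code is {\em linear} if the alphabet is a finite field $\Fq$ and all maps are linear.

The repair bandwidth is $\gamma:=d\beta_1+(r-1)\beta_2$, and the {\em operating point} is $(\tgamma,\talpha):=(\gamma/B,\alpha/B)$. The {\em admissible region} $\CAD$ is the closure of the set of operating points of all codes.

\subsection{Main Results}

\noindent{\bf Definitions:} For $1\leq j\leq k$ and $0\leq\ell\leq\lfloor k/r\rfloor$, the operating points of the {\em first} and {\em second type} are
\begin{align*}
(\tgamma_j,\talpha_j)&:=\frac{1}{D_j}\Big(d+\frac{r-1}{2},\ d-k+j+\frac{r-1}{2}\Big),\\
(\tgamma'_\ell,\talpha'_\ell)&:=\frac{1}{D'_\ell}\big(d+r-1,\ d-k+r(\ell+1)\big),
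\end{align*}
where
\begin{align*}
D_j&:=k\Big(d-k+j+\frac{r-1}{2}\Big)-\frac{j(j-1)}{2},\\
D'_\ell&:=k\big(d-k+r(\ell+1)\big)-\frac{r^2\ell(\ell+1)}{2}.
\end{align*}
Put $\Psi_j:=\lfloor j/r\rfloor r^2+(j-\lfloor j/r\rfloor r)^2$. Let $\mu(0):=0$, and for $1\leq j\leq k$ let
\[
\mu(j):=\frac{j(d-k)+(j^2+\Psi_j)/2}{jr-\Psi_j}.
\]
The denominator is non-negative and vanishes exactly when $r$ divides $j$, in which case $\mu(j):=\infty$. We adopt the convention $0\cdot\infty=\infty$.

\begin{theorem}\label{thm:main}
For every $n\geq d+r$, the region $\CAD$ is the convex hull $\K$ of the union of the sets
\begin{gather}
\begin{split}
\big\{(\tgamma_j,\talpha_j):\ &2\leq j\leq k-1,\\
&d\leq (r-1)\max\{\mu(j-1),\mu(j)\}\big\},
\end{split}\label{eq:set1}\\
\big\{(\tgamma'_{\lfloor j/r\rfloor},\talpha'_{\lfloor j/r\rfloor}):\ 2\leq j\leq k-1,\ d>(r-1)\mu(j)\big\},\label{eq:set2}\\
\big\{(\tgamma'_0+c,\talpha'_0):\ c\geq 0\big\},\label{eq:ray1}\\
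\big\{(\tgamma_k,\talpha_k+c):\ c\geq 0\big\}.\label{eq:ray2}
\end{gather}
Furthermore, if $q\geq 2^{\,n+r(d+r-1)}$ is a prime power, then every point of $\K$ with rational coordinates is the operating point of a linear code over $\Fq$.
\end{theorem}

{\em Remark:} Theorem~1 in the arXiv text of~\cite{SH} has the condition $d\leq(r-1)\mu(j)$ in place of the one in~\eqref{eq:set1}. It therefore omits the points of the first type with
\begin{equation}
(r-1)\mu(j)<d\leq(r-1)\mu(j-1).\label{eq:omitted}
\end{equation}
If no index $j$ with $2\leq j\leq k-1$ satisfies~\eqref{eq:omitted}, the two descriptions of $\CAD$ are identical. In general the printed one is false, as we show next. The slip lies in the final list of points, and the omitted points are themselves shown to be achievable in~\cite{SH}.

\subsection{A Numerical Illustration}

Let $d=k=8$ and $r=2$. Then $\mu(j)=\infty$ for even $j\geq 2$, and $\mu(j)=1,7,17,31$ for $j=1,3,5,7$. The printed list consists of the two rays, the point $(\tgamma'_1,\talpha'_1)=(9/28,4/28)$, and the points
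\[
(\tgamma_j,\talpha_j)=\frac{(17,\ 2j+1)}{8(2j+1)-j(j-1)}
\]
for $j=2,4,5,6,7$. Consider the affine function
\[
\varphi(\tgamma,\talpha):=12\tgamma+134\talpha-23.
\]
It equals $0$ at $(\tgamma'_1,\talpha'_1)$ and $1/2$ at $(\tgamma'_0,\talpha'_0)=(9/16,2/16)$, and it increases along both rays. Also,
\[
\varphi(\tgamma_j,\talpha_j)=\frac{(j-2)(23j-77)}{8(2j+1)-j(j-1)},
\]
which is negative only for $j=3$. Thus $\varphi\geq 0$ on the convex hull of the printed list, while $\varphi<0$ at $(\tgamma_3,\talpha_3)=(17/50,7/50)$. Yet this point is admissible. Theorem~\ref{thm:codes} below gives a code with $\alpha=7$, $\beta_1=2$, $\beta_2=1$ and $B=3+5+6\cdot 7=50$.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the weights $w_j$. Section~\ref{sec:cut} bounds the file size in terms of them, and Section~\ref{sec:LP} deduces that $\CAD\subseteq\K$. Section~\ref{sec:codes} constructs the codes and completes the proof of Theorem~\ref{thm:main}.

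\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Definitions:} For integers $t\geq 0$ and $0\leq a\leq r$ with $t+a\leq k$, let
\[
c(t,a):=a(d-t)\beta_1+a(r-a)\beta_2 .
\]
This is the number of symbols that enter a group of $a$ newcomers from outside the group, if $t$ helpers of each are not counted. For $1\leq j\leq k$, let $\rho_j\in\{0,\ldots,r-1\}$ be the remainder of $j-1$ modulo $r$, and define the {\em weights}
\begin{align*}
w'_j&:=(d-k+j)\beta_1+(r-1)\beta_2,\\
w_j&:=w'_j-\rho_j(2\beta_2-\beta_1).
\end{align*}

The next lemma compares $c(t,a)$ with a sum of $a$ consecutive weights. It is used for both the bound and the construction.

\begin{lemma}\label{lem:weights}
Let $J:=\{j:\ k-t-a<j\leq k-t\}$.
\begin{enumerate}
\item If $r$ divides $k-t-a$, then $c(t,a)=\sum_{j\in J}w_j$.
\item If $0\leq\beta_2\leq\beta_1\leq 2\beta_2$, then $c(t,a)\geq\sum_{j\in J}w_j$, and $0\leq w_1\leq w_2\leq\cdots\leq w_k$.
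\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_{j\in J}(d-k+j)=a(d-t)-\binom{a}{2}$, the definitions give
\[
c(t,a)-\sum_{j\in J}w_j=(2\beta_2-\beta_1)\Big[\sum_{j\in J}\rho_j-\binom{a}{2}\Big].
\]
The $a$ remainders $\rho_j$, $j\in J$, are distinct, so the bracket is non-negative. If $r$ divides $k-t-a$, they are $0,1,\ldots,a-1$, and the bracket is zero. Finally, in part 2) we have $w_1=w'_1\geq 0$, and $\rho_{j+1}-\rho_j\leq 1$ yields $w_{j+1}-w_j\geq\beta_1-(2\beta_2-\beta_1)\geq 0$.
\end{proof}

\section{A Cut-set Bound on the File Size}\label{sec:cut}

\noindent{\bf Definitions:} For $0\leq s\leq k$, define the following linear forms in $(\alpha,\beta_1,\beta_2)$:
\begin{align*}
\Lambda_s&:=(k-s)\alpha+w_1+\cdots+w_s,\\
\Lambda'_s&:=(k-s)\alpha+w'_1+\cdots+w'_s.
\end{align*}

\begin{theorem}\label{thm:cut}
Every cooperative regenerating code satisfies $B\leq\Lambda_s$ and $B\leq\Lambda'_s$ for $s=0,1,\ldots,k$.
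\end{theorem}

\begin{proof}
Take integers $k-s=t_0<t_1<\cdots<t_m=k$ with $a_i:=t_i-t_{i-1}\leq r$. In the $i$-th repair, let nodes $t_{i-1}+1,\ldots,t_{i-1}+r$ fail, and let nodes $1,\ldots,t_{i-1}$ be among the helpers of every newcomer. This is possible because $t_{i-1}<d\leq n-r$. Nodes $1,\ldots,t_i$ do not fail in any later repair.

Consider the $a_i$ newcomers $t_{i-1}+1,\ldots,t_i$. Suppose that we know the contents of nodes $1,\ldots,t_{i-1}$, and the $c(t_{i-1},a_i)$ symbols that this group receives from its other helpers and from the other newcomers. We then know all that the group receives in phase~1, hence all that its members send each other in phase~2, and hence their contents. So the final contents of nodes $1,\ldots,k$, and with them the file, are determined by
\[
(k-s)\alpha+\sum_{i=1}^{m}c(t_{i-1},a_i)
\]
symbols. This number is therefore at least $B$. It equals $\Lambda'_s$ if all $a_i$ are 1, because $c(t,1)=w'_{k-t}$. It equals $\Lambda_s$ if $a_2=\cdots=a_m=r$, by part 1) of Lemma~\ref{lem:weights}.
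\end{proof}

\section{Solving the Linear Program}\label{sec:LP}

We now eliminate $\beta_1$ and $\beta_2$ from Theorem~\ref{thm:cut}. We write down a curve in $\K$, and account for each piece of it by at most two of the inequalities.

\noindent{\bf Definitions:} For $1\leq j\leq k$, choose $(\beta_1,\beta_2)$ to be $(2,1)$ or $(1,1)$, and set
\begin{equation}
\alpha=w_j,\qquad B=\sum_{i=1}^k\min\{\alpha,w_i\}.\label{eq:corner}
\end{equation}
Denote the resulting point $(\gamma/B,\alpha/B)$ by $X_j$ for the choice $(2,1)$, and by $Y_j$ for the choice $(1,1)$. A form is {\em tight} at $X_j$ or $Y_j$ if it equals $B$ for the corresponding parameters.

\begin{lemma}\label{lem:points}
We have $X_j=(\tgamma_j,\talpha_j)$ and $Y_j=(\tgamma'_\ell,\talpha'_\ell)$, where $\ell=\lfloor(j-1)/r\rfloor$. The forms $\Lambda_{j-1}$ and $\Lambda_j$ are tight at both points, and $\Lambda'_{j-1}$ and $\Lambda'_j$ are tight at $X_j$.
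\end{lemma}

\begin{proof}
The weights are non-decreasing, so~\eqref{eq:corner} gives
\[
B=\Lambda_{j-1}=\Lambda_j=kw_j-\sum_{i<j}(w_j-w_i).
\]
For the choice $(2,1)$ we have $w_i=w'_i=2(d-k+i)+r-1$. Hence $\Lambda'_s=\Lambda_s$ for all $s$, and $B=kw_j-j(j-1)=2D_j$. For the choice $(1,1)$ we have $w_i=d-k+r+r\lfloor(i-1)/r\rfloor$. Hence $B=kw_j-r^2(1+\cdots+\ell)=D'_\ell$.
\end{proof}

\noindent{\bf Definitions:} For a form $\Lambda=c_0\alpha+c_1\beta_1+c_2\beta_2$, let
\[
\Delta(\Lambda):=(r-1)c_1-dc_2 .
\]
An index $s\in\{0,\ldots,k\}$ is {\em steep} if $d\leq(r-1)\mu(s)$, and {\em flat} otherwise. Thus 0 is flat, and the positive multiples of $r$ are steep.

\begin{lemma}\label{lem:signs}\
\begin{enumerate}
\item $\Delta(\Lambda_s)\geq 0$ if $s$ is steep, and $\Delta(\Lambda_s)\leq 0$ if $s$ is flat.
\item $\Delta(\Lambda'_s)\leq 0$ for all $s$.
\item The index $k$ is steep. If $r\geq 2$, the index $1$ is flat.
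\end{enumerate}
\end{lemma}

\begin{proof}
1) Since $\sum_{j\leq s}(2\rho_j+1)=\Psi_s$, the coefficients of $\beta_1$ and $\beta_2$ in $\Lambda_s$ are $s(d-k)+(s^2+\Psi_s)/2$ and $sr-\Psi_s$. For $s\geq 1$ these are the numerator and denominator of $\mu(s)$, so $s$ is steep if and only if $\Delta(\Lambda_s)\geq 0$. Also $\Delta(\Lambda_0)=0$.

2) We have $\Delta(w'_j)=(r-1)(j-k)\leq 0$.

3) Let $R$ be the remainder of $k$ modulo $r$. By Lemma~\ref{lem:weights}, $\Lambda_k$ is $c(0,R)$ plus terms $c(t,r)$, which are non-negative multiples of $\beta_1$. So its coefficients satisfy $c_1\geq Rd$ and $c_2=R(r-R)\leq R(r-1)$, and $\Delta(\Lambda_k)\geq 0$. Lastly, $\Delta(\Lambda_1)=(r-1)(1-k)$ is negative for $r\geq 2$.
\end{proof}

\begin{theorem}\label{thm:outer}
$\CAD\subseteq\K$.
\end{theorem}

\begin{proof}
Call a line $u\tgamma+v\talpha=1$ a {\em bounding line} if $u\tgamma+v\talpha\geq 1$ throughout $\CAD$. Suppose that two of the forms in Theorem~\ref{thm:cut} have $\Delta\geq 0$ and $\Delta\leq 0$, respectively. Some convex combination of them has $\Delta=0$, and so can be written as $u\gamma+v\alpha$. Such a pair therefore gives a bounding line, which passes through every $X_j$ or $Y_j$ at which both forms are tight.

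For $1\leq j\leq k$, let
\[
U_j:=\begin{cases}X_j& j-1\text{ steep},\\ Y_j& j-1\text{ flat},\end{cases}
\qquad
V_j:=\begin{cases}X_j& j\text{ steep},\\ Y_j& j\text{ flat}.\end{cases}
\]
Let $\Gamma$ be the curve that comes in along the ray~\eqref{eq:ray1} to $U_1=Y_1$, follows the polygonal path $U_1V_1U_2V_2\cdots U_kV_k$, and leaves from $V_k=X_k$ along the ray~\eqref{eq:ray2}.

The vertices of $\Gamma$ lie in $\K$. Indeed, a flat index $s$ contributes only the point $(\tgamma'_{\lfloor s/r\rfloor},\talpha'_{\lfloor s/r\rfloor})$, because $Y_s=Y_{s+1}$ when $r$ does not divide $s$. This point is $Y_1$ if $s\leq 1$, and is in~\eqref{eq:set2} otherwise. The point $X_j$ occurs when $j-1$ or $j$ is steep, which for $2\leq j\leq k-1$ is the condition in~\eqref{eq:set1}. The point $X_1$ occurs only if $r=1$, and then $X_1=Y_1$. Hence $\Gamma\subseteq\K$.

By Lemmas~\ref{lem:points} and~\ref{lem:signs}, every piece of $\Gamma$ that is not a single point lies on a bounding line:
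\begin{itemize}
\item For the ray~\eqref{eq:ray1}, use $B\leq\Lambda_0=k\alpha$.
\item The segment $U_jV_j$ is a single point unless one of $j-1$ and $j$ is steep and the other flat. In that case its ends are $X_j$ and $Y_j$, and we use the pair $\Lambda_{j-1},\Lambda_j$.
\item The segment $V_jU_{j+1}$ is a single point if $j$ is flat. If $j$ is steep, its ends are $X_j$ and $X_{j+1}$, and we use the pair $\Lambda_j,\Lambda'_j$.
\item For the ray~\eqref{eq:ray2}, use the pair $\Lambda_k,\Lambda'_k$. Neither form involves $\alpha$, so the line is vertical.
\end{itemize}

Now let $p\in\CAD$. The bounding lines of the two rays show that both coordinates of $p$ are positive. The ratio $\talpha/\tgamma$ is continuous on $\Gamma$, and tends to $0$ and $\infty$ at its two ends. Hence $p=\lambda z$ for some $z\in\Gamma$ and $\lambda>0$. A bounding line through $z$ shows that $\lambda\geq 1$. For all large $\lambda'$, the point $\lambda'z$ is the midpoint of a point of~\eqref{eq:ray1} and a point of~\eqref{eq:ray2}, and so belongs to $\K$. As $p$ lies between $z$ and $\lambda'z$, we get $p\in\K$.
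\end{proof}

\section{Linear Codes over a Fixed Field}\label{sec:codes}

Throughout this section, $N:=n+r(d+r-1)$, and $q\geq 2^N$ is a prime power.

\begin{theorem}\label{thm:codes}
Let $\alpha$, $\beta_1$ and $\beta_2$ be positive integers with $\beta_2\leq\beta_1\leq 2\beta_2$. There is a linear cooperative regenerating code over $\Fq$ with these parameters and file size
\[
B=\sum_{j=1}^k\min\{\alpha,w_j\}.
\]
\end{theorem}

\subsection{The Construction}

A {\em packet} is a linear combination of the $B$ file symbols, and we identify it with its coefficient vector in $\Fq^B$. A {\em bundle} is the list of packets that forms one message or the content of one node. A repair starts with $n-r$ {\em old} bundles, the contents of the survivors. It creates $rd$ {\em new} bundles in phase~1, $r(r-1)$ in phase~2 and $r$ in phase~3. There are thus $N$ bundles in all.

The {\em source} of a new bundle is the span of the packets from which it may be computed. In phase~1 this is the span of the helper's content. In phase~2 it is the span of what the sender received in phase~1. In phase~3 it is the span of everything the newcomer received. We treat stage~0 as a step with no old bundles and $n$ new ones, each with source $\Fq^B$.

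The new bundles are created one at a time, in the order of the phases, and each is filled one packet at a time as follows.

\smallskip
\noindent{\bf Rule:} Let $S$ be the source of the current bundle. Consider all subspaces $W$ spanned by some of the old or already completed bundles of this step, together with all packets already placed in the current bundle. Choose the next packet in $S$, outside every such $W$ that does not contain $S$.
\smallskip

The rule can always be obeyed. There are at most $2^{N-1}<q$ subspaces to avoid, and each of them contains at most $|S|/q$ vectors of $S$. The rule refers only to the current step, which is why $q$ does not depend on the number of repairs.

\subsection{The Dimension Count}

\noindent{\bf Definition:} Let $Z$ be a subspace of $\Fq^B$. A new bundle is {\em fresh} for $Z$ if all its packets lie in $Z$ but its source is not contained in $Z$.

\begin{lemma}\label{lem:fresh}
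Let $Z_0$ be the span of the old bundles that lie in $Z$. Then $\dim Z-\dim Z_0$ is at least the total number of packets in the bundles that are fresh for $Z$.
\end{lemma}

\begin{proof}
Start with $Z_0$, and adjoin the packets of the fresh bundles in the order of their creation. When a packet is adjoined, the span built so far is one of the subspaces $W$ considered when that packet was chosen. It lies in $Z$, so it does not contain the source. By the rule, the packet lies outside $W$, and the dimension increases by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
For $0\leq m\leq k$, let
\[
f(m):=\sum_{j=k-m+1}^{k}\min\{\alpha,w_j\}.
\]
By part 2) of Lemma~\ref{lem:weights}, we have $f(m)\leq\min\{B,m\alpha\}$ and
\begin{equation}
f(m)\leq f(t)+c(t,a)+(m-t-a)\alpha\label{eq:step}
\end{equation}
whenever $t\geq 0$, $0\leq a\leq r$ and $t+a\leq m$. We prove by induction on the stage that {\em any $m\leq k$ nodes span a subspace of dimension at least $f(m)$}. Since $f(k)=B$, it follows that any $k$ nodes determine the file.

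Let $Z$ be the span of the contents of $m$ nodes. At stage 0, either $Z=\Fq^B$, or all $m$ contents are fresh for $Z$ and $\dim Z\geq m\alpha$. In both cases $\dim Z\geq f(m)$.

At a later stage, let $\mathcal{T}$ be the set of all survivors of the last repair whose contents lie in $Z$, and let $t:=|\mathcal{T}|$. If $t\geq m$, we are done by the induction hypothesis. Suppose that $t<m$. Then $\dim Z_0\geq f(t)$, and at least $m-t$ of our $m$ nodes are newcomers. Fix exactly $m-t$ of these newcomers. Let $\mathcal{A}$ be the set of those among them whose received packets, from both phases, all lie in $Z$, and let $a:=|\mathcal{A}|$. We collect fresh bundles of three kinds.

(i) The contents of the other $m-t-a$ fixed newcomers are fresh. They contain $(m-t-a)\alpha$ packets.

(ii) Call a newcomer {\em covered} if all the packets it received in phase~1 lie in $Z$. A covered newcomer has at least $d-t$ helpers outside $\mathcal{T}$, and their messages to it are fresh. These contain at least $(d-t)\beta_1$ packets. Every member of $\mathcal{A}$ is covered, so $\mathcal{A}$ accounts for at least $a(d-t)\beta_1$ packets.

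(iii) Each of the $r-a$ newcomers outside $\mathcal{A}$ accounts for at least $a\beta_2$ further packets. If it is not covered, the $a$ messages that it sends to $\mathcal{A}$ in phase~2 are fresh. If it is covered, we take its fresh incoming messages as in (ii). They suffice because $d-t\geq m-t\geq a$ and $\beta_1\geq\beta_2$.

No bundle is counted twice, since messages of phase~1 are assigned to their receivers and messages of phase~2 to their senders. The packets in (ii) and (iii) number at least $c(t,a)$. Lemma~\ref{lem:fresh} and~\eqref{eq:step} now give
\[
\dim Z\geq f(t)+c(t,a)+(m-t-a)\alpha\geq f(m).\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

Apply Theorem~\ref{thm:codes} to the parameters in~\eqref{eq:corner}. It gives linear codes over $\Fq$ for all the points $X_j$ and $Y_j$. By Lemma~\ref{lem:points}, these include the points of~\eqref{eq:set1} and~\eqref{eq:set2} and the ends of both rays.

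Running several codes side by side, on disjoint parts of a file, adds their parameters $(B,\alpha,\beta_1,\beta_2)$. With suitable numbers of copies we thus attain any rational convex combination of these points. By taking further copies and padding the phase~1 messages or the stored contents with zeros, we can also increase $\tgamma$ or $\talpha$ by any non-negative rational amount.

Every rational point of $\K$ arises in this way, because a solvable system of rational linear inequalities has a rational solution. This proves the last assertion of Theorem~\ref{thm:main}. The rational points are dense in $\K$, so $\K\subseteq\CAD$. The reverse inclusion is Theorem~\ref{thm:outer}. \hfill$\square$

\smallskip
The same argument gives the exact file size for a range of parameters. For $r=1$ the formula reduces to that of~\cite{DGWR}.

\begin{corollary}\label{cor:capacity}
For positive integers $\alpha$, $\beta_1$ and $\beta_2$ with $\beta_2\leq\beta_1\leq 2\beta_2$, the largest file size of a cooperative regenerating code is $\sum_{j=1}^k\min\{\alpha,w_j\}$.
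\end{corollary}

\begin{proof}
The weights are non-decreasing, so the sum equals $\Lambda_s$, where $s$ is the number of weights smaller than $\alpha$. Apply Theorems~\ref{thm:cut} and~\ref{thm:codes}.
\end{proof}

\section{Concluding Remarks}

The bound and the construction meet in the quantity $c(t,a)$. In Theorem~\ref{thm:cut} it limits what a group of newcomers can add to $t$ given nodes, and Lemma~\ref{lem:fresh} shows that generic packets supply that much wherever it is needed. Because a subspace $Z$ picks out its own cut, no flow has to be constructed.

Our bound on the field size is the same for every operating point. We have not tried to optimize it, and we do not claim that it improves on the bound in~\cite{SH} for all parameters. As in~\cite{SH}, we have assumed $d\geq k$. It would be interesting to carry out the same count for $d<k$.

\begin{thebibliography}{11}

\bibitem{DGWR}
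A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' {\em IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp. 4539--4551, 2010.

\bibitem{Wu}
Y.~Wu, ``Existence and construction of capacity-achieving network codes for distributed storage,'' {\em IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, pp. 277--288, 2010.

\bibitem{HXWZL}
Y.~Hu, Y.~Xu, X.~Wang, C.~Zhan, and P.~Li, ``Cooperative recovery of distributed storage systems from multiple losses with network coding,'' {\em IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, pp. 268--276, 2010.

\bibitem{Shum}
K.~W. Shum, ``Cooperative regenerating codes for distributed storage systems,'' in {\em Proc. IEEE Int. Conf. Commun.}, 2011, arXiv:1101.5257.

\bibitem{KSS}
A.-M. Kermarrec, N.~Le~Scouarnec, and G.~Straub, ``Repairing multiple failures with coordinated and adaptive regenerating codes,'' in {\em Proc. Int. Symp. Network Coding}, 2011, arXiv:1102.0204.

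\bibitem{SH}
K.~W. Shum and Y.~Hu, ``Cooperative regenerating codes,'' {\em IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7229--7258, 2013, arXiv:1207.6762.

\bibitem{LYC}
S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,'' {\em IEEE Trans. Inf. Theory}, vol.~49, no.~2, pp. 371--381, 2003.

\bibitem{HP}
H.~D.~L. Hollmann and W.~Poh, ``Characterizations and construction methods for linear functional-repair storage codes,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2013, arXiv:1307.5583.

\bibitem{MKLG}
N.~Mital, K.~Kralevska, C.~Ling, and D.~G\"und\"uz, ``Functional broadcast repair of multiple partial failures in wireless distributed storage systems,'' arXiv:2111.07884, 2021.

\bibitem{GS1}
M.~Gao and K.~W. Shum, ``Regenerating codes with minimal disk I/O cost achieving optimal tradeoff between storage and repair bandwidth,'' arXiv:2601.09300, 2026.

\bibitem{GS2}
M.~Gao and K.~W. Shum, ``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948, 2026.

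\end{thebibliography}

\end{document}
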